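\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\sig}{\sigma}
\newcommand{\data}{\mathit{data}}
\newcommand{\loc}{\mathrm{loc}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Higher integrability under anisotropic growth]{Gradient higher integrability\\ under anisotropic growth\\ and its failure for double-phase systems}
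\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded solutions to parabolic equations with measurable coefficients and fully anisotropic Musielak--Orlicz growth have locally higher integrable gradients, with no bound on the anisotropy. The same holds for systems whose energy is a sum over the components. For general systems the property fails in dimension three, already for the double-phase energy
\[
|\na u|^2+|\BB\na u|^q,
\]
where $\BB$ is a constant linear map and $q>2$ is arbitrarily close to $2$. The obstruction is a Besicovitch set. It is absent for elliptic systems in the plane.
\end{abstract}

\keywords{Anisotropic growth, double-phase systems, gradient estimates, Besicovitch sets}
\subjclass[2020]{35K55, 35J60, 35B65, 42B15}
\maketitle

\section{Introduction}

Solutions to elliptic and parabolic problems with measurable coefficients usually have a slightly more integrable gradient than the energy requires. For elliptic problems with power growth this goes back to \cite{Me,ME,GG}, and for parabolic systems of $p$-Laplace type to Kinnunen and Lewis \cite{KL}. It is the first step in many regularity proofs, and it has been extended to Orlicz, variable exponent and double-phase growth \cite{HHK,HO,BD,KKM}. For the energy $|\na u|^p+a(x,t)|\na u|^q$ with $a\in C^{\alpha,\alpha/2}$, Chlebicka, Garain and Kim \cite{CGK} proved it for bounded solutions when $2\le p<q\le p+\alpha$, the range known from the elliptic theory \cite{CM,ELM}; see also \cite{KO1}. Singular problems and H\"older continuous solutions have since been treated in \cite{BDGL,KO2,Oh,SS}.

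In these works the growth is governed by the length of the gradient. The existence theory and the function spaces have been developed for fully anisotropic energies \cite{book,Ha}, but the regularity theory has not followed. Bounded minimizers of $\int\sum_i|\pa_iu|^{p_i}$ with $p_i\ge2$ are Lipschitz \cite{BB}, while results with measurable coefficients, such as \cite{DGV}, need exponents that are close to each other or of a special form. To our knowledge, higher integrability with measurable coefficients has not been established for general $p_i$, even in the elliptic case. We show that it holds for scalar equations with any doubling convex anisotropy, and that it is false for systems.

We now state the results precisely. Let $\Om\subset\RR^n$ be open, $n\ge2$, $N\ge1$, and consider
\begin{equation}\label{eq}
u_t-\dv\mA(z,\na u)=-\dv F\quad\text{in }\Om_T=\Om\times(0,T).
\end{equation}
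The growth is described by a Carath\'eodory function $\Phi:\Om_T\times\RR^{N\times n}\to[0,\infty)$, convex and even in the second variable, such that
\begin{equation}\label{growth}\begin{gathered}
\varrho^p\Phi(z,\xi)\le\Phi(z,\varrho\xi)\le\varrho^q\Phi(z,\xi)\quad\text{for }\varrho\ge1,\\
L^{-1}\le\Phi(z,\xi)\le L\quad\text{for }|\xi|=1,
\end{gathered}
\end{equation}
where $1<p\le q<\infty$ and $L\ge1$. Since $q$ may be increased, we take $q\ge2$ in \eqref{growth}. Let $\Phi^*$ be the convex conjugate of $\Phi$ in $\xi$. The Carath\'eodory field $\mA$ is only assumed to satisfy, with some $\nu>0$,
\begin{equation}\label{str}
\mA(z,\xi)\cdot\xi\ge\nu\big(\Phi(z,\xi)+\Phi^*(z,\mA(z,\xi))\big).
\end{equation}
This combines the usual coercivity and growth bounds. Up to the value of $\nu$, it is unchanged when $\Phi$ is replaced by a comparable function.

In the first theorem the energy is a sum over the rows $\xi^k\in\RR^n$ of $\xi$,
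\begin{equation}\label{sep}
\Phi(z,\xi)=\sum_{k=1}^N\Phi_k(z,\xi^k).
\end{equation}
This is no restriction if $N=1$, and every isotropic $\Phi$ is comparable to such a sum. The components may still be coupled through $\mA$. For $\la\ge1$ and $z=(x,t)$ define the intrinsic cylinder
\[
C^k_\la(z)=\big\{(x',t'):\ |t'-t|\le\la^{-1},\ |(x'-x)\cdot\xi|\le1\text{ whenever }\Phi_k(z,\xi)\le\la\big\}.
\]
The only condition on the dependence on $z$ is the balance condition
\begin{equation}\label{bal}
\Phi_k(z,\xi)=\la\ge1,\quad z'\in C^k_\la(z)\cap\Om_T\quad\Longrightarrow\quad L^{-1}\la\le\Phi_k(z',\xi)\le L\la .
\end{equation}
We write $\data=(n,N,p,q,\nu,L,\|u\|_{L^\infty(\Om_T)})$.

\begin{theorem}\label{thm1}
Assume \eqref{growth}--\eqref{bal}, and let $u$ be a bounded weak solution to \eqref{eq}. There exist $\ep_0=\ep_0(\data)>0$ and $c=c(\data)$ such that, for all $Q_{2r}(z_0)\subset\Om_T$ with $r\le1$ and all $\ep\in(0,\ep_0)$,
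\begin{align*}
\iint_{Q_r(z_0)}\Phi(z,\na u)^{1+\ep}\,dz
&\le\frac{c}{r^{q\ep}}\iint_{Q_{2r}(z_0)}\big(\Phi(z,\na u)+\Phi^*(z,F)\big)\,dz\\
&\qquad+c\iint_{Q_{2r}(z_0)}\Phi^*(z,F)^{1+\ep}\,dz .
\end{align*}
\end{theorem}

Elliptic problems are included as stationary solutions. Condition \eqref{bal} is automatic when $\Phi$ does not depend on $z$. Thus the theorem covers
\[
u_t-\sum_i\pa_i\big(a_i(z)|\pa_iu|^{p_i-2}\pa_iu\big)=0
\]
for all $p_i>1$ and all measurable $a_i$ between two positive constants. By Lemma~\ref{examples}, it also covers log-H\"older exponents $p_i(z)$, and the energies $|\xi|^p+a(z)|B\xi|^q$ with any $n\times n$ matrix $B$ and $1<p<q\le p+\alpha$. For $B=I$ we recover the higher integrability of \cite{CGK}, without the assumptions $p\ge2$, $\na u\in L^q$ and $\Phi^*(z,F)\in L^{(n+p)/p}$ made there.

It is natural to expect that \eqref{sep} is a technical assumption. The second theorem shows that it is not. For a real or complex $2\times3$ matrix $\xi$ and $q>2$, let
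\begin{equation}\label{model}
\BB\xi=(\xi^1_1-\xi^2_2,\ \xi^2_3-\xi^1_2),\qquad \Phi(\xi)=\tfrac12|\xi|^2+\tfrac1q|\BB\xi|^q .
\end{equation}
This function satisfies \eqref{growth} with $p=2$.

\begin{theorem}\label{thm2}
Let $n=3$ and $q>2$, and let $\Phi$ be given by \eqref{model}.
\begin{enumerate}
\item[(i)] For every $\gamma>1$ there exist a continuous, compactly supported map $u:\RR^3\to\RR^2$ of finite energy and a field $F$ such that
\[
\dv\big(\na_\xi\Phi(\na u)\big)=\dv F,\qquad \Phi^*(F)\in L^1\cap L^\gamma,\qquad\Phi(\na u)\notin L^\gamma .
\]
\item[(ii)] There exist a Carath\'eodory integrand $G(x,\xi)$, of class $C^1$ and uniformly convex in $\xi$, with $\frac14\Phi\le G\le c(q)\Phi$, and a local minimizer $u:\RR^3\to\CC^2=\RR^4$ of $\int G(x,\na u)\,dx$, such that $u\in C^{0,\beta}_{\loc}$ for every $\beta<1$ and
\[
\na u\notin L^{2+\ep}\big((0,1)^3\big)\quad\text{for every }\ep>0 .
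\]
The field $\mA=\na_\xi G$ satisfies \eqref{str}, and $\dv\mA(x,\na u)=0$.
\end{enumerate}
\end{theorem}

The classical double-phase counterexamples \cite{ELM} come from a vanishing weight and the Lavrentiev phenomenon, and they need $q>p+\alpha$. Here the weight is constant, there is no Lavrentiev gap, and $q-p$ is as small as we wish. The third theorem shows that three dimensions are needed.

\begin{theorem}\label{thm3}
Let $n=2$ and $N\ge1$. Let $\Phi=\Phi(\xi)$ satisfy \eqref{growth} with $p\ge2$, and let $\mA=\mA(x,\xi)$ satisfy \eqref{str}. There exists $\ep_0=\ep_0(N,p,q,\nu,L)>0$ such that, if $u$ is a weak solution to $\dv\mA(x,\na u)=\dv F$ in $\Om$ and $\Phi^*(F)\in L^{1+\ep}_{\loc}$ with $\ep\in(0,\ep_0)$, then $\Phi(\na u)\in L^{1+\ep}_{\loc}$.
\end{theorem}

\begin{remark}[Sharpness]
The examples extend to larger $n$ and $N$ by adding idle variables and components. Consider bounded solutions to elliptic systems with $\Phi=\Phi(\xi)$ and $p\ge2$. The three theorems show that the implication
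\[
\Phi^*(F)\in L^{1+\ep}_{\loc}\ \Longrightarrow\ \Phi(\na u)\in L^{1+\ep}_{\loc}\qquad\text{for small }\ep>0
\]
holds for every such $\Phi$ and $\mA$ \emph{if and only if $N=1$ or $n=2$}. We do not settle planar parabolic systems without \eqref{sep}, nor the case $F=0$ with $n\ge3$ and $N\in\{2,3\}$.
\end{remark}

{\bf Methods.} We use neither a stopping time argument nor Lipschitz truncation. Equation \eqref{eq} is read as the linear constraint $u_t=\dv\sig$. At a fixed level $\la$, a linear change of variables makes the convex set $\{\Phi_k\le\la\}$ comparable to the unit ball. In these variables, the $L^s$ theory of the heat equation bounds the energy above the level $\la$ by a low power of it above that level and a high power below it (Lemma~\ref{key}). Integration in $\la$ gives Theorem~\ref{thm1}. Splitting a function at a level and applying an operator that is bounded in two Lebesgue spaces is an idea from real interpolation \cite{JRW}, and it is close to the methods of \cite{IS,Le} for very weak solutions. The difference here is that the operator changes with the level. The covering is the one used for slowly varying metrics in \cite[Section~1.4]{Ho}.

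For a general system no change of variables normalizes $\{\Phi\le\la\}$, and one needs uniform bounds for a family of Fourier multipliers. In the plane these are averages of products of Hilbert transforms. For \eqref{model} they concentrate on a cone as $\la\to\infty$. This is the situation of Fefferman's ball multiplier theorem \cite{Fe} and of its version for the Schr\"odinger symbol \cite{KT}, from which we take the idea of sending waves along the tubes of a Besicovitch set. The waves are created where the tubes are disjoint and absorbed where they overlap. This moves a fixed fraction of the energy to an arbitrarily higher level. We then iterate, in the spirit of the staircase constructions of \cite{AFS}.

\medskip
{\bf Organization.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:energy} contains two linear energy estimates, and Section~\ref{sec:rh} turns the first into a reverse H\"older inequality on level sets. The waves are built in Section~\ref{sec:waves}. The theorems are proved in Section~\ref{sec:proofs}.

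\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$ and $U_\rho=B_\rho(0)\times(-\rho,\rho)$. A prime on an exponent denotes its H\"older conjugate. Complex vectors and matrices carry the real scalar product. We fix
\[
\theta=\max\Big\{\frac1p,\frac1{q'}\Big\}\in\Big[\frac12,1\Big),\qquad s=\frac2{1+\theta}\in(1,2),\qquad m(e)=\min\{e^{\theta s},e^2\}.
\]
Then $\theta s<1$, $(1-\theta)s'=2$ and $m(e)\le e$ for $e\ge0$. For $E\ge0$ and $\La>0$ let $E_\La=\min\{E,\La\}$. Splitting the integral at $\la=E_\La$ gives
\begin{equation}\label{levels}
\int_0^\La\la^\ep\,m(E/\la)\,d\la\le c(\theta)\,E\,E_\La^\ep\qquad\text{for }0<\ep\le\tfrac12 .
\end{equation}

\subsection{Auxiliary results}
By \eqref{growth}, we have $\varrho^{q'}\Phi^*(z,\sig)\le\Phi^*(z,\varrho\sig)\le\varrho^{p'}\Phi^*(z,\sig)$ for $\varrho\ge1$. Hence Young's inequality $|\sig\cdot\xi|\le\delta\Phi(z,\xi)+c_\delta\Phi^*(z,\sig)$ holds for every $\delta>0$, and also with the roles of $\Phi$ and $\Phi^*$ exchanged. The next lemma is \cite[Lemma~6.1]{Giu}.

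\begin{lemma}\label{iter}
Let $I:[r,2r]\to[0,\infty)$ be bounded, $A,B\ge0$ and $0<\beta\le\beta_0$. If $I(r_1)\le\frac12I(r_2)+A(r_2-r_1)^{-\beta}+B$ whenever $r\le r_1<r_2\le2r$, then $I(r)\le c(\beta_0)(Ar^{-\beta}+B)$.
\end{lemma}

Let $\Psi$ be an even convex function on $\RR^d$ that satisfies \eqref{growth}, and let $\la>0$. Denote by $|\cdot|_\la$ the norm with unit ball $\{\Psi\le\la\}$, and by $|\cdot|_\la^*$ the dual norm. By John's ellipsoid theorem there is a symmetric positive definite matrix $S$ such that
\begin{equation}\label{john}
|S\xi|\le|\xi|_\la\le\sqrt d\,|S\xi|,\qquad |\sig|_\la^*\le|S^{-1}\sig|\le\sqrt d\,|\sig|_\la^* .
\end{equation}

\begin{lemma}\label{normal}
Suppose that $\Psi(\xi)+\Psi^*(\sig)\le E$, and let $X=|\xi|_\la+\la^{-1}|\sig|_\la^*$. Then $X^s\le3^s\,m(E/\la)$ if $E>\la$, and $X^{s'}\le3^{s'}m(E/\la)$ if $E\le\la$.
\end{lemma}

\begin{proof}
Let $e=E/\la$, which we may assume positive. By \eqref{growth}, $|\xi|_\la\le\max\{e^{1/p},e^{1/q}\}$. If $\Psi(\zeta)\le\la$ and $\varrho>0$, then
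\[
\varrho\,\sig\cdot\zeta\le\Psi(\varrho\zeta)+\Psi^*(\sig)\le\la\big(\max\{\varrho^p,\varrho^q\}+e\big).
\]
Take $\varrho=e^{1/q}$ if $e>1$ and $\varrho=e^{1/p}$ if $e\le1$. This gives $X\le3e^\theta$ in the first case and $X\le3e^{1-\theta}$ in the second.
\end{proof}

\begin{lemma}\label{examples}
The following functions on $\RR^n$ satisfy \eqref{bal} for some $L$.
\begin{enumerate}
\item[(a)] $\Phi_k(z,\xi)=|\xi|^p+a(z)|B\xi|^q$, where $B$ is a matrix, $\alpha\in(0,1]$, $1<p<q\le p+\alpha$, and $a\ge0$ is bounded with
\[
|a(x,t)-a(x',t')|\le c\,(|x-x'|^\alpha+|t-t'|^{\alpha/p}).
\]
\item[(b)] $\Phi_k(z,\xi)=\sum_i|\xi_i|^{p_i(z)}$, where $p\le p_i\le q$ and
\[
|p_i(z)-p_i(z')|\le c/\log(2+|z-z'|^{-1}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi_k(z,\xi)=\la\ge1$ and $z'\in C_\la^k(z)$.

(a) Put $g=\la^{1/p}$. The set $\{\Phi_k(z,\cdot)\le\la\}$ contains a ball of radius $c^{-1}\min\{g,(\la/a(z))^{1/q}\}$. Young's inequality and $q-\alpha\le p$ therefore give
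\[
|a(z)-a(z')|\le cg^{-\alpha}+c\,(a(z)/\la)^{\alpha/q}\le\tfrac12a(z)+cg^{-\alpha}.
\]
Since $|\xi|\le g$, we have $g^{-\alpha}|B\xi|^q\le c|\xi|^p$. Hence $\Phi_k(z',\xi)$ is comparable to $\Phi_k(z,\xi)$.

(b) We have $|z-z'|\le c\la^{-1/q}$ and $|\xi_i|\le\la$. So each term with $|\xi_i|\ge1$ changes by a bounded factor from $z$ to $z'$, and the other terms are at most $1$ at both points. Finally, $\Phi_k(z',\xi)\ge c^{-1}$ because $|\xi|\ge c^{-1}$.
\end{proof}

\subsection{Solutions}
\begin{definition}
Let $\Phi^*(z,F)\in L^1(\Om_T)$. A map $u\in L^1(0,T;W^{1,1}(\Om,\RR^N))$ is a weak solution to \eqref{eq} if $\Phi(z,\na u)\in L^1(\Om_T)$ and \eqref{eq} holds in the sense of distributions. Solutions to elliptic systems are defined in the same way.
\end{definition}

No energy inequality is assumed. For a weak solution we set
\[
\sig=\mA(z,\na u)-F,\qquad E=\Phi(z,\na u)+\Phi^*(z,\sig),\qquad f=\Phi^*(z,F).
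\]
Then $u_t=\dv\sig$. From \eqref{str} and Young's inequality we get
\begin{equation}\label{coerc}
|\sig\cdot\na u|\le E\le c\big(\Phi(z,\na u)+f\big),\qquad E\le c\,(\sig\cdot\na u+f).
\end{equation}

\section{Energy estimates}\label{sec:energy}

For a bounded scalar function $v$ and an integrable vector field $\sig$ with $v_t=\dv\sig$, define
\[
\mD(\psi)=\iint\big(\tfrac12v^2\psi_t-v\,\sig\cdot\na\psi\big)\,dz .
\]
If $\na v$ and $\sig$ belong to $L^2$, testing with $v\psi$ shows that $\mD(\psi)=\iint\psi\,\sig\cdot\na v\,dz$. The first lemma involves no nonlinearity.

\begin{lemma}\label{key}
Let $|v|\le M$ and $v_t=\dv\sig$ in $U_1$. Suppose that $\na v=\xi_1+\xi_2$ and $\sig=\sig_1+\sig_2$, where
\[
A=\|(\xi_1,\sig_1)\|_{L^s(U_1)}<\infty,\qquad B=\|(\xi_2,\sig_2)\|_{L^{s'}(U_1)}<\infty .
\]
Then, for every $\psi\in C_c^\infty(U_{1/2})$,
\[
\Big|\mD(\psi)-\iint\psi\,\sig_2\cdot\xi_2\,dz\Big|\le c(n,s,M)\,\|\psi\|_{C^1}\,(A^s+B^{s'}).
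\]
\end{lemma}

\begin{proof}
Let $\|\psi\|_{C^1}\le1$. The left-hand side converges when $v$, $\xi_i$ and $\sig_i$ are mollified in space and time. So we may assume that they are smooth on $\overline{U_{3/4}}$. Then $\mD(\psi)=\iint\psi\,\sig\cdot\na v$, and the two mixed products contribute at most $2AB$. It remains to estimate $\iint\psi\,\sig_1\cdot\xi_1$.

Let $v_i$ be the heat potential of $\dv\big((\sig_i-\xi_i)\chi_{U_{3/4}}\big)$, so that
\begin{equation}\label{vi}
\pa_tv_i-\Delta v_i=\dv(\sig_i-\xi_i)\quad\text{in }U_{3/4}.
\end{equation}
The Lebesgue space estimates for heat potentials \cite[Chapter~IV]{LSU} give, with norms over $U_1$,
\begin{equation}\label{cz}
\|v_1\|_s+\|\na v_1\|_s\le cA,\qquad\|v_2\|_{s'}+\|\na v_2\|_{s'}\le cB .
\end{equation}
The function $v_0=v-v_1-v_2$ is caloric in $U_{3/4}$, and $\|\na v_0\|_{L^1(U_{3/4})}\le c(A+B)$. Interior estimates for $\na v_0$ yield $|\na v_0|+|\pa_tv_0|\le c(A+B)$ in $U_{1/2}$.

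Add $v_0$ to $v_1$ if $A\ge B$, and to $v_2$ otherwise. Then subtract from both functions their averages over $U_{1/2}$. The new functions still satisfy \eqref{vi} and \eqref{cz}, now in $U_{1/2}$, and in addition
\[
\na v_1+\na v_2=\na v,\qquad|v_1+v_2|\le2M .
\]
Consequently $\zeta=\na v_1-\xi_1=\xi_2-\na v_2$ obeys both bounds
\[
\|\zeta\|_s\le cA,\qquad\|\zeta\|_{s'}\le cB .
\]
Moreover, $|v_1|\le3|v_2|$ where $|v_2|\ge M$, and $|v_1|\le3M$ elsewhere. As $s'>s$, this gives
\[
\|v_1\|_{s'}^{s'}\le c\|v_2\|_{s'}^{s'}+c\|v_1\|_s^s\le c(A^s+B^{s'}).
\]

By \eqref{vi} we have $\pa_tv_1=\dv(\sig_1+\zeta)$. Testing with $v_1\psi$, we obtain
\[
\iint\psi\,(\sig_1+\zeta)\cdot(\xi_1+\zeta)\,dz=\iint\big(\tfrac12v_1^2\psi_t-v_1(\sig_1+\zeta)\cdot\na\psi\big)\,dz .
\]
The terms on the left that contain $\zeta$ are bounded by $cAB$. The right-hand side is bounded by $cA\|v_1\|_{s'}$. Young's inequality finishes the proof.
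\end{proof}

The second lemma is for planar systems. Its constant does not depend on the shape of the level sets of $\Phi$.

\begin{lemma}\label{plane}
Let $\Phi=\Phi(\xi)$ satisfy \eqref{growth} on $\RR^{N\times2}$. Let $\xi=\na v$ and $\dv\sig=0$ in $\RR^2$, where $v$ and $\sig$ have compact support, and suppose that $\Phi(\xi)+\Phi^*(\sig)\le E\in L^1(\RR^2)$. Then
\[
\Big|\int_{\{E>\la\}}\sig\cdot\xi\,dx\Big|\le c(N,p,q)\,\la\int m(E/\la)\,dx\qquad\text{for all }\la>0 .
\]
\end{lemma}

\begin{proof}
Take $S$ from \eqref{john} for $\Psi=\Phi$. Let $\Pi$ be the Fourier multiplier whose symbol at $\omega\ne0$ is the orthogonal projection onto $\{S(b\otimes\omega):b\in\RR^N\}$. The symbol equals $P(P^TP)^{-1}P^T$, where $P(\omega)b=S(b\otimes\omega)$ is linear in $\omega$. So each entry has the form $\pi(\omega_2/\omega_1)$, where $\pi$ is a rational function of degree at most $2N$ and $|\pi|\le1$. Unless it is constant, $\pi$ takes each value at most $2N$ times. Hence $\int|\pi'|\le4N$, and
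\[
\pi(\omega_2/\omega_1)=\pi(-\infty)+\frac12\int_\RR\pi'(r)\big(1+\sgn\omega_1\,\sgn(\omega_2-r\omega_1)\big)\,dr .
\]
The sign functions are, up to a factor $i$, symbols of directional Hilbert transforms. Therefore $\Pi$ is bounded on $L^{s'}$ with a norm that depends only on $N$ and $s$.

Write $S\xi=\xi_1+\xi_2$ and $\la^{-1}S^{-1}\sig=\sig_1+\sig_2$, where the index $1$ marks the restriction to $\{E>\la\}$. We have $(I-\Pi)(\xi_1+\xi_2)=0$ and $\Pi(\sig_1+\sig_2)=0$. These relations persist when the four fields are mollified, and for the mollified fields
\[
\int\sig_1\cdot\xi_1=\int\Pi\sig_1\cdot\xi_1+\int\sig_1\cdot(I-\Pi)\xi_1=-\int\Pi\sig_2\cdot\xi_1-\int\sig_1\cdot(I-\Pi)\xi_2 .
\]
Since $\Phi$ and $\Phi^*$ are doubling, mollifications converge in the corresponding Orlicz spaces, and the left-hand side passes to the limit. Thus
\[
\Big|\int\sig_1\cdot\xi_1\,dx\Big|\le c\,\|(\xi_1,\sig_1)\|_s\,\|(\xi_2,\sig_2)\|_{s'} .
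\]
Now apply Young's inequality, \eqref{john} and Lemma~\ref{normal}.
\end{proof}

\section{Reverse H\"older inequality}\label{sec:rh}

In this section the assumptions of Theorem~\ref{thm1} are in force. We fix $d\in(0,1]$ and $\psi\in C_c^\infty(\Om_T)$ such that
\begin{equation}\label{psi}
|\psi|+d|\na\psi|+d^2|\psi_t|\le1,\qquad V=\bigcup_{z\in\supp\psi}Q_d(z)\subset\Om_T .
\end{equation}

\subsection{Covering by intrinsic cylinders}
Fix a row $k$ and a level $\la\ge Ld^{-q}$. Let $|\cdot|_{z,\la}$ and $S_z$ be the norm and the matrix in \eqref{john} for $\Psi=\Phi_k(z,\cdot)$. Define
\[
\|(x,t)\|_z=\max\{|S_z^{-1}x|,\la|t|\},\qquad U_\rho(z)=\{z':\|z'-z\|_z<\rho\}.
\]
The map $\Theta_z(x,t)=z+(S_zx,t/\la)$ takes $U_\rho$ onto $U_\rho(z)$.

By \eqref{john}, $U_1(z)\subset C^k_\la(z)$. So \eqref{bal} and convexity give, for $z'\in U_1(z)\cap\Om_T$ and $\kappa=\sqrt nL$,
\begin{equation}\label{slow}
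L^{-1}|\cdot|_{z,\la}\le|\cdot|_{z',\la}\le L|\cdot|_{z,\la},\qquad\kappa^{-1}\|\cdot\|_z\le\|\cdot\|_{z'}\le\kappa\|\cdot\|_z .
\end{equation}
The set $\{\Phi_k(z,\cdot)\le\la\}$ contains the ball of radius $(\la/L)^{1/q}\ge1/d$. Hence $|S_z\xi|\le d|\xi|$. Also $\la^{-1}\le d^2$. It follows that $U_1(z)\subset Q_d(z)$ and $\|\psi\circ\Theta_z\|_{C^1}\le c$.

\begin{lemma}\label{cover}
There are finitely many points $z_j\in\supp\psi$ and functions $\psi_j\in C_c^\infty(U_{1/2}(z_j))$ such that
\[
\psi=\sum_j\psi_j,\qquad\|\psi_j\circ\Theta_{z_j}\|_{C^1}\le c(n,L),\qquad\sum_j\chi_{U_1(z_j)}\le c(n,L)\,\chi_V .
\]
\end{lemma}

\begin{proof}
Let $\delta=1/(8\kappa^2)$. Choose a maximal family of points $z_j\in\supp\psi$ for which the sets $U_\delta(z_j)$ are pairwise disjoint. It is finite, because for fixed $\la$ the volumes of these sets are bounded from below. If $z\in\supp\psi$, then $U_\delta(z)$ meets some $U_\delta(z_j)$. Using \eqref{slow} twice, we get $\|z-z_j\|_{z_j}<\delta+\kappa^2\delta\le\frac14$. So the sets $U_{1/4}(z_j)$ cover $\supp\psi$.

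If $z\in U_1(z_j)$, then $U_\delta(z_j)$ contains a $\|\cdot\|_z$-ball of radius $\delta/\kappa$ and lies in $U_{2\kappa}(z)$. Comparing volumes bounds the number of such $j$ by $(2\kappa^2/\delta)^{n+1}$.

Fix $\eta\in C_c^\infty(U_{1/2})$ with $0\le\eta\le1$ and $\eta=1$ in $U_{1/4}$. Let $\eta_j=\eta\circ\Theta_{z_j}^{-1}$ and $\psi_j=\psi\,\eta_j\prod_{i<j}(1-\eta_i)$. The derivative bound follows from \eqref{slow} and the bounded overlap.
\end{proof}

\subsection{The estimate on level sets}
\begin{proposition}\label{rh}
Let $\psi$ satisfy \eqref{psi}. There exists $c=c(\data)$ such that, for all $\la\ge Ld^{-q}$,
\[
\Big|\iint_{\{E>\la\}}\psi\,\sig\cdot\na u\,dz\Big|\le c\,\la\iint_Vm(E/\la)\,dz .
\]
\end{proposition}

\begin{proof}
Fix $k$, and let $\mD^k$ be the functional $\mD$ of the pair $(u^k,\sig^k)$. For each point $z_j$ from Lemma~\ref{cover}, define on $U_1$
\[
v=u^k\circ\Theta_{z_j},\qquad\hat\sig=\la^{-1}S_{z_j}^{-1}\sig^k\circ\Theta_{z_j}.
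\]
Then $v_t=\dv\hat\sig$ and $\na v=S_{z_j}\na u^k\circ\Theta_{z_j}$. By \eqref{john} and \eqref{slow}, at the point corresponding to $z\in U_1(z_j)$ we have
\[
|\na v|+|\hat\sig|\le c\big(|\na u^k(z)|_{z,\la}+\la^{-1}|\sig^k(z)|_{z,\la}^*\big).
\]
By \eqref{sep}, $\Phi_k(z,\na u^k)+\Phi_k^*(z,\sig^k)\le E$, so Lemma~\ref{normal} applies to the right-hand side.

Use Lemma~\ref{key} with $(\xi_1,\sig_1)$ and $(\xi_2,\sig_2)$ equal to the restrictions of $(\na v,\hat\sig)$ to the sets corresponding to $\{E>\la\}$ and $\{E\le\la\}$. In the original variables it reads
\[
\Big|\mD^k(\psi_j)-\iint_{\{E\le\la\}}\psi_j\,\sig^k\cdot\na u^k\,dz\Big|\le c\,\la\iint_{U_1(z_j)}m(E/\la)\,dz .
\]
Summing over $j$, we obtain
\begin{equation}\label{defect}
\Big|\mD^k(\psi)-\iint_{\{E\le\la\}}\psi\,\sig^k\cdot\na u^k\,dz\Big|\le c\,\la\iint_Vm(E/\la)\,dz .
\end{equation}

We have $|\sig^k\cdot\na u^k|\le E$ and $\la m(E/\la)\le\min\{E,E^2/\la\}$. Letting $\la\to\infty$ in \eqref{defect}, dominated convergence gives the energy identity
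\[
\mD^k(\psi)=\iint\psi\,\sig^k\cdot\na u^k\,dz .
\]
Insert it into \eqref{defect} and sum over $k$.
\end{proof}

\section{Concentrating waves}\label{sec:waves}

In this section $\BB$ is the map in \eqref{model}.

\subsection{Waves along a Besicovitch set}
Here $(t,y)$ denotes a point of an auxiliary plane. The tubes in the next proof are a variant of those in \cite{Ke}. We adjust the ratio so that they are disjoint at both ends.

\begin{lemma}\label{kakeya}
There is an absolute constant $c_0>0$ with the following property. For every $K\ge1$ there exist a rectangle $P=(-3,3)\times(-b,b)$ and $Z\in C_c^\infty(P,\CC)$ such that
\[
|iZ_t-Z_{yy}|\le1,\qquad\iint_{\{|Z|>K\}}|Z|^2\,dy\,dt\ge c_0|P| .
\]
\end{lemma}

\begin{proof}
Let $J$ be a large integer, $\rho=\frac{J}{2(J+1)}$ and $\delta=\rho^J$. Then $\frac13\le2^J\delta\le1$. For $\omega\in\{0,1\}^J$ consider
\[
\ell_\omega(t)=\sum_{l=1}^J\omega_l\,\rho^l\Big(t-\frac lJ\Big),\qquad T_\omega=\{(t,y):|y-\ell_\omega(t)|<\delta/2\}.
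\]
The slopes $v_\omega$ of these lines are distinct, because $\rho<\frac12$.

\emph{The tubes are disjoint for $t\notin(-1,2)$.} For such $t$ we have $|t-l/J|\ge1$. So the numbers $b_l=\rho^l|t-l/J|$ satisfy $b_{l+1}\le\rho(1+1/J)b_l=b_l/2$. If $l$ is the first index at which $\omega$ and $\omega'$ differ, then
\[
|\ell_\omega(t)-\ell_{\omega'}(t)|\ge b_l-\sum_{j>l}b_j\ge b_J\ge\delta .
\]

\emph{Their union is small for $t\in(0,1)$.} Let $(l-1)/J\le t\le l/J$. The terms of $\ell_\omega(t)$ with index $j>l$ add up to at most $\sum_{j>l}2^{-j}(j-l+1)/J\le3\cdot2^{-l}/J$ in absolute value. There are $2^l$ choices of $\omega_1,\dots,\omega_l$, so the section of the union at $t$ has length at most $6/J+2^{l-J}$. Hence $\Sigma=\bigcup_\omega T_\omega\cap\{0<t<1\}$ satisfies $|\Sigma|\le8/J$.

Take $\eta\in C_c^\infty(-\frac12,\frac12)$ with $0\le\eta\le1$ and $\eta=1$ on $(-\frac14,\frac14)$. For $R>0$ let
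\[
W(t,y)=\sum_\omega\eta\Big(\frac{y-\ell_\omega(t)}{\delta}\Big)\exp\Big(iR\Big(\frac{v_\omega^2t}4-\frac{v_\omega y}2\Big)\Big).
\]
When $i\pa_t-R^{-1}\pa_y^2$ is applied to a summand, the terms of order $R$ and of order $1$ cancel. What remains is bounded by $R^{-1}\delta^{-2}\|\eta''\|_\infty$. Since the slopes are distinct, the Riemann--Lebesgue lemma gives
\[
\lim_{R\to\infty}\iint_\Sigma|W|^2=2^J\delta\int\eta^2\ge\frac16 .
\]
Fix $R$ so large that $|iW_t-R^{-1}W_{yy}|\le1$ and $\iint_\Sigma|W|^2\ge\frac17$.

Choose $\phi\in C_c^\infty(-2,3)$ with $0\le\phi\le1$, $\phi=1$ on $[-1,2]$ and $|\phi'|\le2$. Put $\tilde Z=\frac13\phi(t)W$. Where $\phi'\ne0$ the tubes are disjoint, so $|W|\le1$ there. Therefore $|i\tilde Z_t-R^{-1}\tilde Z_{yy}|\le1$. The support of $\tilde Z$ lies in $(-3,3)\times(-4,4)$, and for $J$ large in terms of $K$,
\[
\iint_{\{|\tilde Z|>K\}}|\tilde Z|^2\ge\frac1{63}-\frac{8K^2}J\ge\frac1{100}.
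\]
The function $Z(t,y)=\tilde Z(t,y/\sqrt R)$ has the required properties.
\end{proof}

\subsection{The building block}
Let $e_1$ and $e_2$ be the $2\times3$ matrices whose only nonzero entries are $\xi^1_3=1$ and $\xi^2_1=1$, respectively. Both lie in the kernel of $\BB$.

\begin{lemma}\label{block}
There are an absolute constant $c_1>0$ and, for each $K\ge1$, a number $M_0(K)$ with the following property. Let $Q\subset\RR^3$ be an open cube, $M\ge M_0(K)$, $k\in\{1,2\}$ and $\beta>0$. Then there exist $w,\varphi,\tau,\mu\in C_c^\infty(Q)$, with values in $\CC$, $\CC^2$, $\CC^{2\times3}$ and $\CC^2$, such that
\[
\dv(\tau+\BB^T\mu)=0,\qquad|\varphi|\le\beta,\qquad|w|\le M_0(K),
\]
\begin{equation}\label{b1}
|\na\varphi+we_k|\le1,\quad|\tau-\na\varphi|\le7,\quad|\BB\na\varphi|\le\frac2M,\quad|\mu|\le3M(|w|+1),
\end{equation}
and
\begin{equation}\label{b2}
\int_{\{|w|>K\}}|w|^2\,dx\ge c_1|Q| .
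\end{equation}
\end{lemma}

\begin{proof}
Exchanging $x_1$ with $x_3$ and the two rows with each other only swaps the components of $\BB\xi$. So we may take $k=1$. Let $\Box=\pa_1\pa_3-\pa_2^2$. For a vector field $\mu$ and a scalar function $g$, the definition of $\BB$ gives
\begin{equation}\label{alg}
\dv\BB^T\mu=\BB\na\mu,\qquad\BB\na(\pa_3g,\pa_2g)=(\Box g,0).
\end{equation}
Take $Z$ from Lemma~\ref{kakeya}, and $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Define
\begin{gather*}
w(x)=\eta(x_3/M)\,e^{ix_3}Z(x_1/M,x_2/\sqrt M),\qquad\varphi=(\pa_3w,\pa_2w),\\
\tau=i\,\Box(x_1w)\,e_1,\qquad\mu=-i\,x_1\pa_3\varphi .
\end{gather*}
Using \eqref{alg} with $g=\pa_3(x_1w)$, we find $\dv\BB^T\mu=-i(\pa_3\Box(x_1w),0)=-\dv\tau$. All four functions are supported in the box
\[
D=(-3M,3M)\times(-b\sqrt M,b\sqrt M)\times(-2M,2M).
\]

Let $M\to\infty$ with $Z$ fixed. Uniformly in $x$, we have
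\begin{gather*}
\pa_3w=iw+o(1),\qquad\na\varphi=-we_1+o(1),\\
M\Box w=\eta\,e^{ix_3}(iZ_t-Z_{yy})+o(1).
\end{gather*}
In particular $M|\Box w|\le2$ for large $M$. Since
\[
\BB\na\varphi=(\Box w,0),\qquad\tau=(i\pa_3w+ix_1\Box w)e_1,
\]
and $|x_1|\le3M$ in $D$, the bounds \eqref{b1} follow. Lemma~\ref{kakeya} gives $\int_{\{|w|>K\}}|w|^2\ge\frac12c_0|D|$.

These properties are preserved by translations and by dilations, provided that $\varphi$ is dilated as $r\varphi(x/r)$. Fill at least half of $Q$ with finitely many disjoint small copies of $D$. This proves the lemma with $c_1=c_0/4$.
\end{proof}

For $\Phi$ in \eqref{model}, Young's inequality gives
\begin{equation}\label{dual}
\Phi^*(\tau+\BB^T\mu)\le\tfrac12|\tau|^2+\tfrac1{q'}|\mu|^{q'} .
\end{equation}
We shall multiply the block by a number of size $g$ and take
\begin{equation}\label{Mg}
M=g^{1-2/q},\qquad\text{so that}\qquad g/M=g^{2/q},\quad gM=g^{2/q'} .
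\end{equation}
Since $q>2$, we have $M\to\infty$ as $g\to\infty$, and $1<2/q'<2$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm1}}
We omit the center $z_0$ and assume that $f\in L^{1+\ep}(Q_{2r})$. Let $r\le r_1<r_2\le2r$ and $d=(r_2-r_1)/2$. Take $\psi\in C_c^\infty(Q_{r_1+d})$ with $0\le\psi\le1$, $\psi=1$ in $Q_{r_1}$ and $d|\na\psi|+d^2|\psi_t|\le c$. Then $V\subset Q_{r_2}$. Proposition~\ref{rh}, applied to a constant multiple of $\psi$, and \eqref{coerc} give
\[
\iint_{Q_{r_1}\cap\{E>\la\}}E\,dz\le c\,\la\iint_{Q_{r_2}}m(E/\la)\,dz+c\iint_{Q_{r_2}\cap\{E>\la\}}f\,dz
\]
for all $\la\ge\la_0=Ld^{-q}$.

Fix $\La>0$ and $\ep\le\frac12$, and let $I(\rho)=\iint_{Q_\rho}E\,E_\La^\ep\,dz$, which is finite. If $\La>\la_0$, multiply the last inequality by $\ep\la^{\ep-1}$ and integrate over $(\la_0,\La)$. Fubini's theorem and \eqref{levels} yield
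\[
I(r_1)\le\la_0^\ep\iint_{Q_{2r}}E\,dz+c\,\ep\,I(r_2)+c\iint_{Q_{r_2}}f\,E_\La^\ep\,dz .
\]
If $\La\le\la_0$, this inequality is trivial. For $\delta\in(0,1)$ we have
\begin{equation}\label{young}
fE_\La^\ep\le\delta E\,E_\La^\ep+\delta^{-1}f^{1+\ep} .
\end{equation}
Choose $\delta$ and $\ep_0$ small in terms of $\data$. Then, for $\ep<\ep_0$,
\[
I(r_1)\le\frac12I(r_2)+\frac c{(r_2-r_1)^{q\ep}}\iint_{Q_{2r}}E\,dz+c\iint_{Q_{2r}}f^{1+\ep}\,dz .
\]
Apply Lemma~\ref{iter}, let $\La\to\infty$, and use \eqref{coerc}. \qed

\subsection{Proof of Theorem~\ref{thm2}(i)}
Take a block from Lemma~\ref{block} in a cube $Q$, with $k=1$, and define $g$ by \eqref{Mg}. By \eqref{b2},
\[
Y=\frac1{|Q|}\int_Q|w|^{2\gamma}\,dx\ge c_1K^{2\gamma-2}.
\]
For either the real or the imaginary part of $w$, the corresponding average is at least $2^{-\gamma}Y$. Let $\varphi_0,\tau_0,\mu_0$ be the same part of $\varphi,\tau,\mu$, and put
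\[
u=g\varphi_0,\qquad F=\na_\xi\Phi(\na u)-g(\tau_0+\BB^T\mu_0).
\]
Then $\dv\na_\xi\Phi(\na u)=\dv F$, and
\[
F=g(\na\varphi_0-\tau_0)+\BB^T\big(|\BB\na u|^{q-2}\BB\na u-g\mu_0\big).
\]
From \eqref{b1}, \eqref{dual} and \eqref{Mg} we get $\Phi^*(F)\le cg^2(1+|w|^{q'})$. Therefore
\begin{align*}
\int_Q\Phi^*(F)^\gamma\,dx&\le c\,g^{2\gamma}(1+Y^{q'/2})|Q|,\\
\int_Q\Phi(\na u)^\gamma\,dx&\ge g^{2\gamma}(c^{-1}Y-c)|Q|,
\end{align*}
with $c=c(q,\gamma)$. Since $q'<2$, the ratio of the first integral to the second tends to zero as $K\to\infty$, uniformly in $M\ge M_0(K)$.

Choose disjoint cubes $Q^j\subset(0,1)^3$. In $Q^j$, first choose $K$ so that this ratio is at most $2^{-j}$. Next choose $M$ so that the second integral is at least $1$, and $\beta$ so that $|u|\le2^{-j}$. After a dilation towards the center of the cube, we obtain smooth pairs $(u_j,F_j)$ supported in $Q^j$ with
\[
|u_j|\le2^{-j},\qquad\int\Phi(\na u_j)^\gamma\,dx=1,\qquad\int\Phi^*(F_j)^\gamma\,dx\le2^{-j}.
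\]
Testing the equation with $u_j$ gives $\int\Phi(\na u_j)\le c\int\Phi^*(F_j)\le c\,2^{-j/\gamma}$. The sums $u=\sum_ju_j$ and $F=\sum_jF_j$ have all the stated properties. \qed

\subsection{Proof of Theorem~\ref{thm2}(ii)}
We consider triples $(\xi,\tau,\mu)\in\CC^{2\times3}\times\CC^{2\times3}\times\CC^2$ and write $\sig=\tau+\BB^T\mu$. A triple is \emph{admissible} if $\xi\ne0$ and
\begin{equation}\label{adm}
|\tau-\xi|\le\tfrac14|\xi|,\qquad|\BB\xi|\le\tfrac1{32}|\xi|^{2/q},\qquad|\mu|\le8|\xi|^{2/q'} .
\end{equation}
In that case
\begin{equation}\label{pos}
\tfrac12|\xi|^2\le\sig\cdot\xi\le\tfrac32|\xi|^2,\qquad\Phi(\xi)+\Phi^*(\sig)\le c|\xi|^2 .
\end{equation}
Let $\delta=10^{-3}$. A triple is \emph{$k$-polarized with height} $h=|\xi^k|>0$ if
\[
|\xi^{3-k}|\le\delta h,\qquad|\tau-\xi|\le\delta h,\qquad|\BB\xi|\le\delta h^{2/q},\qquad|\mu|\le\delta h^{2/q'} .
\]
Polarized triples are admissible.

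\medskip
\textbf{Step 1: adding one block.} Suppose that a field of triples is $k$-polarized in a cube $Q$, with height $g\le h\le2g$, and that $M=g^{1-2/q}\ge M_0(K)$. Take the block of Lemma~\ref{block} for the other row $3-k$, and add $\delta g$ times its triple $(\na\varphi,\tau,\mu)$. By \eqref{b1} and \eqref{Mg}, the new triple $(\bar\xi,\bar\tau,\bar\mu)$ satisfies
\begin{equation}\label{new}
\begin{gathered}
\tfrac12g\le|\bar\xi^k|\le3g,\qquad\big||\bar\xi^{3-k}|-\delta|w|g\big|\le3\delta g,\qquad|\bar\tau-\bar\xi|\le9\delta g,\\
|\BB\bar\xi|\le4\delta g^{2/q},\qquad|\bar\mu|\le(3\delta|w|+7\delta)g^{2/q'} .
\end{gathered}
\end{equation}
Let $\Gamma=|\bar\xi|/g$. Then $\Gamma\ge\frac12$ and $\delta|w|\le\Gamma+3\delta$, so
\[
3\delta|w|+7\delta\le4\Gamma\le8\Gamma^{2/q'} .
\]
This is the third condition in \eqref{adm}. The first two follow from $g\le2|\bar\xi|$. Thus the new triple is admissible in all of $Q$.

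Now let $K\ge6$ and consider the open set $\{|w|>K\}$. There $\bar h=|\bar\xi^{3-k}|$ satisfies $\bar h\ge\frac12\delta|w|g$. By \eqref{new}, the new triple is $(3-k)$-polarized as soon as $H=\bar h/g$ obeys
\[
3\le\delta H,\qquad9\le H,\qquad4\le H^{2/q},\qquad6H+7\delta\le\delta H^{2/q'} .
\]
Since $H\ge\delta K/2$ and $2/q'>1$, these hold when $K\ge K_0(q)$. We may take $K_0\ge8/\delta$. Together with \eqref{b2}, this gives
\begin{equation}\label{gain}
\bar h\ge\frac{\delta K}4h\ge2h\ \text{ in }\{|w|>K\},\qquad\int_{\{|w|>K\}}\bar h^2\,dx\ge\frac{c_1\delta^2}{16}\int_Qh^2\,dx .
\end{equation}
The point is that the last constant does not depend on $K$.

\medskip
\textbf{Step 2: iteration.} Choose a large number $h_0$ and a sequence $K_j\ge K_0$, $j\ge1$, tending to infinity so slowly that
\[
M_0(K_{j+1})\le(2^jh_0)^{1-2/q}\qquad\text{for all }j\ge0 .
\]
Start with $u_0(x)=(h_0x_3,0)$, $\tau_0=\na u_0$, $\mu_0=0$ and $\Om_0=(0,1)^3$. This triple is $1$-polarized with height $h_0$.

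Suppose that we have a smooth admissible field $(\na u_j,\tau_j,\mu_j)$ on $\RR^3$ with $\dv\sig_j=0$. Suppose also that it is $k_j$-polarized in an open set $\Om_j\subset\Om_0$, with height $h_j\ge2^jh_0$. Choose finitely many disjoint cubes in $\Om_j$ that carry at least half of $\int_{\Om_j}h_j^2$, and so small that $\sup h_j\le2\inf h_j$ on each of them. In each cube apply Step~1 with $g=\inf h_j$ and $K=K_{j+1}$. This defines the next field, with $k_{j+1}=3-k_j$. Let $\Om_{j+1}\subset\Om_j$ be the union of the sets $\{|w|>K_{j+1}\}$.

By \eqref{gain} the induction continues, and with $c_2=c_1\delta^2/32$ we have
\begin{equation}\label{grow}
h_j\ge h_0\prod_{i=1}^j\frac{\delta K_i}4\ \text{ in }\Om_j,\qquad\int_{\Om_j}h_j^2\,dx\ge c_2^{\,j}h_0^2 .
\end{equation}
In Lemma~\ref{block} the bound for $\na\varphi$ does not depend on $\beta$. So we can also arrange that $\|u_{j+1}-u_j\|_{C^{0,1-1/(j+2)}}\le2^{-j}$.

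\medskip
\textbf{Step 3: the limit.} The differences $u_j-u_0$ and $\sig_j-\sig_0$ have compact support in $\Om_0$, and $\dv\sig_j=0$. Hence \eqref{pos} gives
\[
\frac12\int_{\Om_0}|\na u_j|^2\,dx\le\int_{\Om_0}\sig_j\cdot\na u_j\,dx=\int_{\Om_0}\sig_0\cdot\na u_0\,dx=h_0^2 .
\]
In particular $|\Om_j|\le2\cdot4^{-j}$. The field does not change outside $\Om_j$ after stage $j$, so at almost every point the sequence of triples is eventually constant. By \eqref{adm} it is bounded in $L^2\times L^2\times L^{q'}$ on $\Om_0$, and therefore it converges in $L^1_{\loc}$.

The limit $(\na u,\tau,\mu)$ is admissible almost everywhere. It satisfies $\dv\sig=0$, $\Phi(\na u)+\Phi^*(\sig)\in L^1_{\loc}$, and $u\in C^{0,\beta}_{\loc}$ for all $\beta<1$.

Almost every point of $\Om_j$ lies in $\Om_i\setminus\Om_{i+1}$ for some $i\ge j$. There the first bound in \eqref{new} gives $|\na u|\ge h_i/4\ge h_j/4$. So by \eqref{grow}, for every $\ep>0$ and every $j$,
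\[
\int_{\Om_0}|\na u|^{2+\ep}\,dx\ge\Big(\frac{h_0}4\Big)^{2+\ep}\prod_{i=1}^j\Big[c_2\Big(\frac{\delta K_i}4\Big)^{\ep}\Big].
\]
The right-hand side tends to infinity with $j$, because $K_i\to\infty$.

\medskip
\textbf{Step 4: the integrand.} Let
\[
\tilde\sig=\sig-\tfrac14\na_\xi\Phi(\na u),\qquad\varkappa=\tilde\sig\cdot\na u .
\]
By \eqref{adm} and \eqref{pos}, we have $\frac15|\na u|^2\le\varkappa\le2|\na u|^2$, and for every matrix $\xi$,
\begin{equation}\label{lin}
\frac{|\tilde\sig\cdot\xi|}{\varkappa}\le c\,\frac{|\xi|}{|\na u|}+c\,\frac{|\BB\xi|}{|\na u|^{2/q}} .
\end{equation}
The function $\vartheta(r)=\int_0^{|r|}\min\{\varrho,\varrho^{q-1}\}\,d\varrho$ is convex and $C^1$. It satisfies $\vartheta'(1)=1$ and $\vartheta(r_1+r_2)\le c(r_1^2+|r_2|^q)$. Define
\[
G(x,\xi)=\frac14\Phi(\xi)+\varkappa(x)\,\vartheta\Big(\frac{\tilde\sig(x)\cdot\xi}{\varkappa(x)}\Big).
\]
Then $G$ is $C^1$ and uniformly convex in $\xi$, and \eqref{lin} gives $\frac14\Phi\le G\le c\Phi$.

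The field $\mA=\na_\xi G$ satisfies $\mA(x,\na u)=\sig$, so $\dv\mA(x,\na u)=0$. It also satisfies \eqref{str}, since
\[
\mA\cdot\xi=G(x,\xi)+G^*(x,\mA)\ge\tfrac14\Phi(\xi)+c\,\Phi^*(\mA/c).
\]
Finally, mollification shows that $\int\sig\cdot\na\varphi\,dx=0$ for every compactly supported $\varphi$ of finite energy. By convexity, $u$ is a local minimizer. \qed

\subsection{Proof of Theorem~\ref{thm3}}
Let $B_{2r}\Subset\Om$ with $r\le1$. The rows of $\sig\in L^{q'}(B_{2r})$ are divergence free, so $\sig=\na^\perp v$ with $v\in W^{1,q'}(B_{2r},\RR^N)$. Since $q'>1$ and $u\in W^{1,2}(B_{2r})$, the Sobolev embedding gives $|u|^q+|v|^2\in L^{1+\ep}(B_{2r})$ for $\ep$ small in terms of $q$.

Let $r\le r_1<r_2\le2r$. Take $\eta\in C_c^\infty(B_{r_2})$ with $0\le\eta\le1$, $\eta=1$ in $B_{r_1}$ and $|\na\eta|\le2/(r_2-r_1)$. Set
\begin{gather*}
\tilde\xi=\na(\eta u),\qquad\tilde\sig=\na^\perp(\eta v),\\
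\tilde f=\Big(f+\frac{1+|u|^q+|v|^2}{(r_2-r_1)^q}\Big)\chi_{B_{r_2}} .
\end{gather*}
Because $p'\le2\le q$, we have $\Phi(u\otimes\na\eta)+\Phi^*(v\otimes\na^\perp\eta)\le c\tilde f$. Hence, for a suitable $c\ge1$, the function $\tilde E=c(E+\tilde f)\chi_{B_{r_2}}$ dominates $\Phi(\tilde\xi)+\Phi^*(\tilde\sig)$. By \eqref{coerc} and Young's inequality, for every $\delta>0$,
\[
E\chi_{B_{r_1}}\le c\,\tilde\sig\cdot\tilde\xi+\delta\tilde E+c_\delta\tilde f .
\]

Apply Lemma~\ref{plane} to $\tilde\xi$, $\tilde\sig$ and $\tilde E$. Multiply by $\ep\la^{\ep-1}$ and integrate over $(0,\La)$. By \eqref{levels},
\[
\int\tilde\sig\cdot\tilde\xi\,\tilde E_\La^\ep\,dx\le c\,\ep\int\tilde E\,\tilde E_\La^\ep\,dx .
\]
Combining the last two displays with \eqref{young}, we obtain
\[
\int_{B_{r_1}}E\,E_\La^\ep\,dx\le(c\ep+2\delta)\int\tilde E\,\tilde E_\La^\ep\,dx+c_\delta\int\tilde f^{1+\ep}\,dx .
\]
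In $B_{r_2}$ we have $\tilde E\tilde E_\La^\ep\le c(EE_\La^\ep+\tilde f^{1+\ep})$. So for small $\delta$ and $\ep$, the function $I(\rho)=\int_{B_\rho}EE_\La^\ep\,dx$ satisfies
\[
I(r_1)\le\tfrac12I(r_2)+A(r_2-r_1)^{-2q},
\]
with $A<\infty$ independent of $\La$, $r_1$ and $r_2$. Apply Lemma~\ref{iter} and let $\La\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{AFS} K.~Astala, D.~Faraco and L.~Sz\'ekelyhidi~Jr., Convex integration and the $L^p$ theory of elliptic equations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 7 (2008), 1--50.

\bibitem{BD} V.~B\"ogelein and F.~Duzaar, Higher integrability for parabolic systems with non-standard growth and degenerate diffusions, \emph{Publ. Mat.} 55 (2011), 201--250.

\bibitem{BDGL} V.~B\"ogelein, F.~Duzaar, U.~Gianazza and N.~Liao, Regularity theory for sub-critical $p$-parabolic systems with measurable coefficients, arXiv:2601.08466.

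\bibitem{BB} P.~Bousquet and L.~Brasco, Lipschitz regularity for orthotropic functionals with nonstandard growth conditions, \emph{Rev. Mat. Iberoam.} 36 (2020), 1989--2032.

\bibitem{CGK} I.~Chlebicka, P.~Garain and W.~Kim, Gradient higher integrability of bounded solutions to parabolic double-phase systems, arXiv preprint, December 2025.

\bibitem{book} I.~Chlebicka, P.~Gwiazda, A.~\'Swierczewska-Gwiazda and A.~Wr\'oblewska-Kami\'nska, \emph{Partial Differential Equations in Anisotropic Musielak--Orlicz Spaces}, Springer, 2021.

\bibitem{CM} M.~Colombo and G.~Mingione, Bounded minimisers of double phase variational integrals, \emph{Arch. Ration. Mech. Anal.} 218 (2015), 219--273.

\bibitem{DGV} E.~DiBenedetto, U.~Gianazza and V.~Vespri, Remarks on local boundedness and local H\"older continuity of local weak solutions to anisotropic $p$-Laplacian type equations, arXiv:1610.09509.

\bibitem{ELM} L.~Esposito, F.~Leonetti and G.~Mingione, Sharp regularity for functionals with $(p,q)$ growth, \emph{J. Differential Equations} 204 (2004), 5--55.

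\bibitem{Fe} C.~Fefferman, The multiplier problem for the ball, \emph{Ann. of Math. (2)} 94 (1971), 330--336.

\bibitem{GG} M.~Giaquinta and E.~Giusti, On the regularity of the minima of variational integrals, \emph{Acta Math.} 148 (1982), 31--46.

\bibitem{Giu} E.~Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{HHK} P.~Harjulehto, P.~H\"ast\"o and A.~Karppinen, Local higher integrability of the gradient of a quasiminimizer under generalized Orlicz growth conditions, \emph{Nonlinear Anal.} 177 (2018), 543--552.

\bibitem{Ha} P.~H\"ast\"o, A fundamental condition for harmonic analysis in anisotropic generalized Orlicz spaces, \emph{J. Geom. Anal.} 33 (2023), Paper No.~7.

\bibitem{HO} P.~H\"ast\"o and J.~Ok, Higher integrability for parabolic systems with Orlicz growth, \emph{J. Differential Equations} 300 (2021), 925--948.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

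\bibitem{IS} T.~Iwaniec and C.~Sbordone, Weak minima of variational integrals, \emph{J. Reine Angew. Math.} 454 (1994), 143--161.

\bibitem{JRW} B.~Jawerth, R.~Rochberg and G.~Weiss, Commutator and other second order estimates in real interpolation theory, \emph{Ark. Mat.} 24 (1986), 191--219.

\bibitem{Ke} U.~Keich, On $L^p$ bounds for Kakeya's maximal functions and the Minkowski dimension in $\RR^2$, \emph{Bull. London Math. Soc.} 31 (1999), 213--221.

\bibitem{KT} C.~E.~Kenig and P.~A.~Tomas, Maximal operators defined by Fourier multipliers, \emph{Studia Math.} 68 (1980), 79--83.

\bibitem{KO1} B.~Kim and J.~Oh, Bounded solutions and interpolative gap bounds for degenerate parabolic double phase problems, arXiv preprint, 2025.

\bibitem{KO2} B.~Kim and J.~Oh, Interpolative refinement of gap bound conditions for singular parabolic double phase problems, arXiv:2601.01571.

\bibitem{KKM} W.~Kim, J.~Kinnunen and K.~Moring, Gradient higher integrability for degenerate parabolic double-phase systems, \emph{Arch. Ration. Mech. Anal.} 247 (2023), Paper No.~79.

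\bibitem{KL} J.~Kinnunen and J.~L.~Lewis, Higher integrability for parabolic systems of $p$-Laplacian type, \emph{Duke Math. J.} 102 (2000), 253--271.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Le} J.~L.~Lewis, On very weak solutions of certain elliptic systems, \emph{Comm. Partial Differential Equations} 18 (1993), 1515--1537.

\bibitem{Me} N.~G.~Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa (3)} 17 (1963), 189--206.

\bibitem{ME} N.~G.~Meyers and A.~Elcrat, Some results on regularity for solutions of non-linear elliptic systems and quasi-regular functions, \emph{Duke Math. J.} 42 (1975), 121--136.

\bibitem{Oh} J.~Oh, The H\"older interpolative gap bound for degenerate parabolic double phase problems, arXiv:2609.29010.

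\bibitem{SS} A.~Sen and J.~Siltakoski, Higher integrability for parabolic double phase equations with an improved gap bound, arXiv:2606.10590.

\end{thebibliography}

\end{document}
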